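\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\dist{\operatorname{dist}}
\newcommand\SO{\mathrm{SO}}
\newcommand\calH{\mathcal H}
\newcommand\calK{\mathcal K}
\newcommand\energy{\mathcal E}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large The Optimal Energy Scaling for Paperboard Delamination\\[1mm] Under Bending}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine, up to multiplicative constants, the minimal energy in the model of Conti, Dondl and Orlik for a bent plate whose $N$ layers may delaminate. The result holds for every slender plate, every bending angle and every toughness, and the lower bound makes no assumption on the delaminated set. The optimal hinge is hierarchical, and its cost is not a power law: for fixed angle, toughness and layer thickness it is of order $N\sqrt{\log N}\,2^{\sqrt{2\log_2N}}$. The model does not require deformations to be injective. If injectivity is imposed and the plate is long enough, the cost is $N\exp(\Theta(\sqrt{\log N}))$.
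\end{abstract}

\section{Introduction and motivation}

Multi-ply paperboard can be folded sharply because its layers separate. Near the fold the inner layers buckle, which relieves their compression, and the board turns about a localized hinge. Experiments and simulations of this process can be found in \cite{BP09}; the related geometry of layers folded with voids is studied in \cite{DHPB}.

Conti, Dondl and Orlik \cite{CDO} proposed a variational description. A plate of length $2L$ and thickness $h$ consists of $N$ nonlinearly elastic layers, which may debond at a cost $\gamma$ per unit area, and its ends are rotated by $\pm\alpha$. They constructed injective deformations with energy at most of order
\begin{equation}\label{eq:CDOup}
\min\Big\{\frac{\alpha^2h^3}{L},\ \alpha^{1/3}\gamma^{2/3}h^{4/3}+\frac{\alpha\gamma^{1/2}h^{3/2}}{N^{1/2}}+\frac{\alpha^2h^3}{LN^2}+\frac{\alpha h^4}{L^2N^2}\Big\}.
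\end{equation}
They also proved a lower bound of order
\begin{equation}\label{eq:CDOlow}
\min\Big\{\frac{\alpha^2h^3}{L},\ \frac{\alpha\gamma^{1/2}h^{3/2}}{N^{1/2}}+\frac{\alpha^2h^3}{LN^2},\ \frac{\alpha^2h^2}{N}\Big\},
\end{equation}
assuming that the delaminated set fills a fixed fraction of the product of an interval and a finite set. They left open the removal of this assumption and the gap between the two bounds.

Here we solve both problems. Theorems \ref{thm:upper} and \ref{thm:lower} show that, whenever $h/L$ is below a universal constant,
\begin{equation}\label{eq:law}
\inf\energy\ \asymp\ \energy_*:=\min\Big\{\frac{\alpha^2h^3}{L},\ \gamma h\,\Phi+\frac{\beta\gamma^{1/2}h^{3/2}}{N^{1/2}}+\frac{\beta^2h^3}{LN^2}\Big\},
\qquad \beta:=\alpha+\Big(\frac{\alpha h}L\Big)^{1/2}.
\end{equation}
With $\lambda:=\max\{1,h/(\gamma N)\}^{1/4}$, the number $\Phi$ is $2^k\lambda$, where $k\ge0$ is the least integer such that
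\begin{equation}\label{eq:Phi}
\lambda^3\prod_{i=1}^k\frac{2^i\min\{2^i,\lambda\}}{i}\ \ge\ \frac{\alpha h}{\gamma}.
\end{equation}
A closed form is given in Remark \ref{rem:closed}. The main features of this law are the following.
\begin{itemize}
\item[-] If $\alpha h/\gamma\le\lambda^3$, elastic bending has the optimal scaling, whatever the length of the plate.
\item[-] If $\alpha h/\gamma\gg\lambda^3$, then $\gamma h\Phi\ll\alpha^{1/3}\gamma^{2/3}h^{4/3}$, so the $\alpha^{1/3}$ regime of \eqref{eq:CDOup} is not optimal. It is better to split the plate into a few thick parts and to bend these at smaller hinges of the same kind. The integer $k$ counts the generations.
\item[-] Fix $\alpha$, $\gamma$ and $h/N$, and let $L=N^\rho h$ with $0<\rho<1$. As $N\to\infty$,
\begin{equation}\label{eq:example}
\inf\energy\asymp N\sqrt{\log N}\;2^{\sqrt{2\log_2N}},
\end{equation}
whereas \eqref{eq:CDOlow} and \eqref{eq:CDOup} are of order $N$ and $\min\{N^{2-\rho},N^{4/3}\}$.
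\item[-] As in \cite{CDO}, injectivity is not part of the definition of the admissible class, and our optimal construction is not injective. Theorem \ref{thm:inj} provides an injective one for long plates. In the setting of \eqref{eq:example} it follows that the infimum over injective maps lies between $N\exp(c\sqrt{\log N})$ and $N\exp(C\sqrt{\log N})$.
\end{itemize}

Factors of the form $\exp(c\sqrt{\log})$ are known from laminates of infinite order, where lower bounds have been obtained by Fourier methods \cite{RT22,Mac26}. Our argument is geometric. We show that along a typical fibre a hinge must contain two hinges of the next generation, and that the lever arm between them costs additional crack energy.

For this we need a version of the rigidity estimate of \cite{FJM} that tolerates a few cracks. Nonlinear rigidity with cracks was studied in \cite{CGP,FS}, and the linear theory in \cite{CCF,CFI}. We prove the version we need directly. The proof borrows the use of segments avoiding the cracks from \cite{CCF} and the choice of a good radius from \cite{CFI}. As in \cite{CGP}, integration by parts produces only an error proportional to the crack length.

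Section \ref{sec:model} recalls the model. Section \ref{sec:upper} contains the constructions and Section \ref{sec:lower} the lower bound. Section \ref{sec:disc} describes what remains open.

\section{Problem setting and model}\label{sec:model}

\subsection{The two-dimensional model}

Let $h,L,\gamma>0$, $N\ge1$, $\alpha\in(0,\frac\pi2]$, $\omega_h:=(-L,L)\times(0,h)$ and $t:=h/N$. We identify $\R^2$ with $\mathbb C$, write $z=x+\ii y$, and identify rotations with complex numbers of modulus one. Following \cite[Section 2]{CDO}, a map $u\in SBV(\omega_h;\R^2)$ is \emph{admissible} if $\nabla u\in L^2$, its jump set $J_u$ lies in the interfaces $\{y\in t\Z\}$, and
\[
Du=\ee^{\ii\alpha}\ \text{ for }x<-L/2,\qquad Du=\ee^{-\ii\alpha}\ \text{ for }x>L/2 .
\]
Its energy is
\[
\energy[u]:=\int_{\omega_h}W(\nabla u)\,dz+\gamma\calH^1(J_u),
\]
where $W$ is bounded above and below by positive multiples of $\dist^2(\cdot,\SO(2))$. The constants in our theorems depend only on these two multiples. In all proofs we take $W=\dist^2(\cdot,\SO(2))$ and rescale lengths so that $\gamma=1$.

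\subsection{The cost of a hinge}

Set $\delta:=\alpha h/\gamma$ and recall that $\lambda=\max\{1,t/\gamma\}^{1/4}$. For real $k\ge0$ define
\[
E_k:=2^k\lambda,\qquad T_k:=\min\{1,2^k/\lambda\},\qquad m_k:=E_kT_k,
\]
so that $2^k\le m_k\le\min\{4^k,E_k\}$ and $T_k\ge1/\lambda$. In a hinge with $k$ generations, $E_k$ will be the energy per unit thickness and $T_k$ the typical angle. For integers $k\ge0$ let $D_k:=\lambda^3\prod_{i=1}^k(m_i/i)$, the left side of \eqref{eq:Phi}. For $\gamma=1$ we have
\begin{equation}\label{eq:normal}
\energy_*/h=\min\{\delta^2/L,\ \Phi+\beta\sqrt t+\beta^2t^2/L\}.
\end{equation}
Since $m_i/i\ge2^{i/3}$, for each $B\ge1$ there is $r\in\N$, depending only on $B$, with
\begin{equation}\label{eq:shift}
B^{k+1}D_k\le D_{k+r}\qquad\text{for all }k\ge0 .
\end{equation}
In particular, changing $\delta$ by a bounded factor changes $\Phi$ by a bounded factor.

\begin{remark}\label{rem:closed}
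Let $l:=\log_2\lambda$, $n:=\max\{1,\log_2(\delta/\lambda^3)\}$ and $r:=\sqrt{2n+2l^2}$. Then
\[
\Phi\asymp\lambda\,n^{1/4}\,2^{\sqrt n}\quad\text{if }n\le l^2,\qquad\qquad
\Phi\asymp n^{(1-l/r)/2}\,2^{r}\quad\text{if }n\ge l^2 .
\]
Indeed, $\log_2(D_k/\lambda^3)=P(k)-k\log_2k+O(k)$ with $P(k):=\int_0^k(\tau+\min\{\tau,l\})\,d\tau$. The solution of $P(k_*)=n$ is $k_*=\sqrt n$ in the first case and $k_*=r-l\asymp\sqrt n$ in the second. By Taylor expansion, the integer in \eqref{eq:Phi} is $k_*+k_*\log_2k_*/P'(k_*)+O(1)$.

Consequently $\Phi\lesssim\delta^{1/3}$ for $\delta\ge\lambda^3$, and $\Phi/\delta^{1/3}\to0$ as $\delta/\lambda^3\to\infty$. For $\delta\le\lambda^3$ the minimum in \eqref{eq:normal} is comparable to $\delta^2/L$. If $t\ge1$, this follows from $(\delta t/L)^{1/2}+\delta t^2/L^2\ge\delta^{2/3}t/L\ge\delta^2/L$. If $t<1$, it follows from $\delta^2/L\lesssim\delta\le\Phi$.
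\end{remark}

Layers thinner than $\gamma=1$ will be grouped into layers of thickness
\begin{equation}\label{eq:tbar}
\bar t:=t\lceil1/t\rceil\in[\lambda^4,2\lambda^4].
\end{equation}

\section{Scaling upper bounds for the energy}\label{sec:upper}

In Sections \ref{sec:folds}--\ref{sec:inj} we assume $\lambda^4\le t\le2\lambda^4$.

\subsection{Folds}\label{sec:folds}

A \emph{fold} of thickness $s\in t\N$, angle $b\in(0,\pi]$ and length $\ell$ is a piecewise smooth deformation $u$ of $\R\times(0,s)$, jumping only on interfaces, which is a rigid motion on each side of a rectangle of length $\ell$ and height $s$, the ratio of the two rotations being $\ee^{\pm\ii b}$. The sign can be reversed by reflection. The \emph{cost} of the fold is $(\energy[u]+\ell)/s$. It includes a crack along the upper edge of the rectangle, so no further cracks need to be counted when folds are stacked.

If $v$ is a unit speed curve made of two half-lines and a circular arc of length $\ell$ and angle $b$, then
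\begin{equation}\label{eq:arc}
u(x+\ii y):=v(x)+\ii yv'(x)\qquad\text{satisfies}\qquad\energy[u]\le b^2s^3/\ell .
\end{equation}
The next lemma uses the layout of \cite[Section 3.3]{CDO}, with arbitrary folds in place of arcs.

\begin{lemma}\label{lem:stack}
Let $0<\phi\le\frac\pi2$, $\psi\in[0,\pi]\setminus\{\phi\}$ and $\zeta:=\sin\phi/|\cos\psi-\cos\phi|$. The sequence $\ee^{\ii\phi},\ee^{-\ii\psi},\ee^{\ii\psi},\ee^{-\ii\phi}$ changes direction $r$ times, where $r=2$ if $\psi\in\{0,\pi\}$ and $r=3$ otherwise. Suppose that each change is realized by a fold of thickness $s'$, length at most $\ell'$ and cost at most $c'$. Then for every $s\in s'\N$ there is a fold of thickness $s$ and angle $2\phi$ with
\[
\text{length}\le r\ell'+2\zeta(s-s'),\qquad\text{cost}\le rc'+2\zeta(s/s'-1).
\]
\end{lemma}

\begin{proof}
Let $l:[0,s-s']\to[0,\zeta(s-s')]$ be affine with slope $\sin\phi/(\cos\psi-\cos\phi)$. For $y=0,s',\dots,s-s'$, deform the strip $\R\times(y,y+s')$ using four rigid pieces in the four given directions, of lengths
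\[
\zeta(s-s')-l(y),\quad l(y),\quad l(y),\quad\zeta(s-s')-l(y),
\]
joined by the given folds. The reference length does not depend on $y$. Up to a constant, the vector between the images of the two ends of the lower edge is
\[
2l(y)(\cos\psi-\cos\phi)=\mathrm{const}+\ii y(\ee^{-\ii\phi}-\ee^{\ii\phi}).
\]
We translate the strips so that their left ends fit one rigid motion. Then so do their right ends.
\end{proof}

\subsection{First construction: Folds within folds}

\begin{lemma}\label{lem:hier}
Let $k\ge2$ be an integer and $\delta\le D_k$. Let $s$ be the least number of the form $2^nt$, $n\ge0$, with $s\ge\delta/(T_km_k)$. For each $b\in[T_k,8T_k]$ with $b\le\pi$ there is a fold of thickness $s$ and angle $b$ with cost at most $CE_k$ and length at most $C(E_kt+s/T_k)$.
\end{lemma}

\begin{proof}
Let $r_i$ be the least power of two with $r_i\ge\max\{1,3m_i/k\}$, so that $r_i-1\le6m_i/k$. Since $k!\ge(k/3)^k$,
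\[
t\,r_1\cdots r_k\ge\lambda D_k\ge\delta/(T_km_k).
\]
Hence the sequence $s_k:=s$, $s_{i-1}:=\max\{t,s_i/r_i\}$ ends with $s_0=t$.

We construct folds of thickness $s_i$, cost at most $c_i$ and length at most $\ell_i$ for all angles $b\in[T_i,8T_i]\cap(0,\pi]$. For $i=0$ we use \eqref{eq:arc} with $\ell=\lambda t$, which gives $c_0\le C\lambda$. For $i\ge1$ we use Lemma \ref{lem:stack} with $\phi=b/2$. If $T_{i-1}\le\frac12$ we take $\psi=0$; the two smaller folds then have angle $b/2$, and $\zeta=\cot(b/4)$. Otherwise we take $\psi=\pi$; they have angle $\pi-b/2$, and $\zeta=\tan(b/4)$. In both cases the new angle lies in $[T_{i-1},8T_{i-1}]\cap(0,\pi]$ and $\zeta\le4/T_i$. Thus
\[
c_i\le2c_{i-1}+48E_i/k,\qquad\ell_i\le2\ell_{i-1}+8s_i/T_i .
\]
The first inequality gives $c_i\le CE_i$ for $i\le k$. Since $r_kr_{k-1}\ge m_k$, we have $\ell_{k-2}\le c_{k-2}s_{k-2}\le CE_k\max\{t,s/m_k\}$. Two applications of the second inequality finish the proof.
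\end{proof}

\subsection{Second construction: Injective folds}\label{sec:inj}

Injectivity is understood on the union of the open layers. The image of a fold with $b<\pi$ consists of two half-strips, its arms, and of the image of the rectangle, its core. Let $n_1,n_2$ be the signed distances from the lines containing the outer edges of the arms, so that $0<n_i<s$ on arm $i$. We call the fold \emph{nestable} if it is injective, its image lies in the sector $\Sigma:=\{n_1>0,\ n_2>0\}$, and $n_1,n_2\le2s$ on the core.

The core then lies within distance $Cs/b$ of the apex of $\Sigma$. Moreover, if a translation by $v$ increases one of $n_1,n_2$ by at least $s$ and the other by at least $2s$, then the image does not meet $\Sigma+v$, which contains the translated image.

\begin{lemma}\label{lem:nest}
There are constants $c>0$ and $\Lambda,M_0\ge8$ with the following property. Let $B_i:=c\lambda^{-1}\Lambda^{-i}$. For all integers $M\ge M_0$, $i\ge0$ and all $b\in[B_i,2B_i]$ there is a nestable fold of thickness $M^it$ and angle $b$ with cost at most $CM/B_i$.
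\end{lemma}

\begin{proof}
For $i=0$ use an arc as in \eqref{eq:arc}, of length $t/b$, with the outer edge unstretched. Its radius exceeds $t$, and its cost is at most $b^3t+1/b\le C\lambda$.

For $i\ge1$ let $s:=M^it$, $s':=s/M$, $\phi:=b/2$, $\psi:=B_{i-1}$, and
\[
p:=\frac2{\sin\psi},\qquad q:=\frac{\sin\phi+p(1-\cos\phi)}{\cos\phi-\cos\psi}\asymp\frac1{\Lambda\psi}.
\]
Let $\Pi$ be the polygonal line, symmetric about the imaginary axis, whose right half starts at $-\ii\kappa$, runs for a length $p$ in direction $1$, then for a length $q$ in direction $\ee^{\ii\psi}$, and then to infinity in direction $\ee^{-\ii\phi}$. We choose $\kappa$ by
\[
\kappa\cos\phi=1+p\sin\phi+q\sin(\psi+\phi),
\]
so that the last part lies on $\{n=1\}$, where $n(z):=-\operatorname{Im}(\ee^{\ii\phi}z)$. By the choice of $q$, the last vertex is $\ee^{-\ii\phi}(p+q-\ii)$. On the dilated line $\tau\Pi$, the point at large arc length $x$ from the axis is therefore $\ee^{-\ii\phi}(x-\ii\tau)$.

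Lay $M$ strips of thickness $s'$ with their midlines along $\tau\Pi$, for $\tau=s+\frac12s',\dots,2s-\frac12s'$. At the four corners insert nestable folds of angles $\psi$ and $\psi+\phi$, the same ones for every strip. Their cores have size $O(s'/\psi)$, so they fit if $M_0/\Lambda$ is large. They change the reference length of all strips by the same amount. We thus obtain a fold of thickness $s$ and angle $b$. Its cost is at most four times the previous bound plus $CM/\psi$, which gives the asserted estimate.

The normal distance between consecutive midlines is $s'$ on the outer parts, $\kappa s'\ge s'$ on the horizontal part, and $(p\sin\psi+\kappa\cos\psi)s'\ge2s'$ on the two remaining parts. Corresponding corners of consecutive strips are $O(s'/\psi)$ apart, while different corners have horizontal distance at least $cs/(\Lambda\psi)$. Near any vertical line, two consecutive strips therefore coincide with two translates of one nestable fold. By the observation before the lemma, one lies above the other. Every strip meets every vertical line, so all strips are disjoint.

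On the right half we have $n_1\ge n_2=n-s$. The outer small folds and their arms lie in their own sectors, and hence in $\{n_2>0\}$. On the rest of the right half, $n_2\ge cs/\Lambda-Cs'>0$. Finally, $n_1,n_2\le s+Cs/\Lambda+Cs'$ on the core. Choosing first $\Lambda$ and then $M_0$ large, the fold is nestable.
\end{proof}

\subsection{Scaling upper bounds}

\begin{theorem}\label{thm:upper}
There are $C,\eta_0>0$ such that for all $0<h\le\eta_0L$, $N\ge1$, $\gamma>0$ and $\alpha\in(0,\frac\pi2]$ there is an admissible $u$ with $\energy[u]\le C\energy_*$.
\end{theorem}

\begin{proof}
The bound $C\alpha^2h^3/L$ follows from \eqref{eq:arc}. This suffices if $h<1$, since then $\delta^2/L\lesssim1\le\Phi$. For $h\ge1$ we replace $t$ by $\bar t$, which changes \eqref{eq:normal} by a bounded factor. It is enough to construct a fold of angle $2\alpha$, length at most $L$ and thickness between $h$ and $Ch$ with the required cost, and then to restrict it to $\omega_h$.

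Given $T\in[\min\{1,\alpha\},1]$, we shall apply Lemma \ref{lem:stack} with $\phi=\alpha$, taking $\psi=\pi$ if $T>\frac12$ and $\psi=2T$ otherwise. The corners then have angles in $[T,8T]\cap(0,\pi]$, and $\zeta\le C\alpha/T^2$. As total thickness we take the least multiple of $s'$ which is at least $h$.

Let $C_0$ be a large constant and let $k\ge2$ be the least integer with $D_k\ge\delta$ and $2^k\ge C_0\beta\lambda$. Then $E_k\lesssim\Phi+\beta\sqrt t$. Take $T=T_k$ and use the folds of Lemma \ref{lem:hier} at the corners. Their thickness $s'$ satisfies $\delta/(T^2E_k)\le s'\le\max\{t,2\delta/T\}\lesssim h$. The resulting fold has cost at most $CE_k$ and length at most $C_1(E_kt+\delta/T^2)$. Since $\delta/T^2\le\max\{\delta,L/C_0^2\}$, we have $C_1\delta/T^2\le L/2$ for $C_0$ large and $\eta_0$ small. This settles the case $C_1E_kt\le L/2$.

Otherwise $L/t\lesssim E_k$. We then take $T=\min\{1,C_0\beta\}$, $s'=t$, and arcs of length $L/6$ at the corners. The length is at most $L$, and the cost is at most $C(\beta^2t^2/L+L/t)$.
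\end{proof}

\begin{theorem}\label{thm:inj}
There is $C>0$ with the following property. Let $N_*:=\min\{N,h/\gamma\}$ and
\[
\mathcal B:=\gamma h\,(\lambda+\alpha\lambda^2)\exp\big(C\sqrt{\log(2+N_*)}\big).
\]
If $\gamma L\ge\mathcal B$, there is an injective admissible $u$ with $\energy[u]\le\mathcal B$.
\end{theorem}

\begin{proof}
As before we may assume $h\ge1$ and replace $t$ by $\bar t$. Let $k:=\lceil\sqrt{\log_2(2+h/t)}\,\rceil$, $M:=2^k\lceil M_0\rceil$ and $s:=M^kt$, so that $h\le s\le C^kh$. If $2\alpha\ge B_k$, write $2\alpha$ as a sum of equal angles in $[B_k,2B_k]$. Otherwise write it as $(B_k+2\alpha)-B_k$.

Join the corresponding folds of Lemma \ref{lem:nest} by rigid pieces of length $C's/B_k$. They follow a polygonal line which either has only two small corners, or is convex and equilateral with total turning at most $\pi$. For large $C'$ the map is therefore injective. Its energy and its length are at most $C(1+\alpha/B_k)sM/B_k\le C^kh(\lambda+\alpha\lambda^2)$.
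\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that for all $0<h\le L$, $N\ge1$, $\gamma>0$ and $\alpha\in(0,\frac\pi2]$, every admissible $u$ satisfies $\energy[u]\ge c\energy_*$.
\end{theorem}

We extend $u$ rigidly to $\R\times(0,h)$ and write $f:=\dist(\nabla u,\SO(2))$. The difference of two rigid motions is complex affine. If it is bounded by $d$ on a fixed fraction of a disc or segment of size $r$, then it is bounded by $Cd$ within distance $Cr$, and the rotations differ by at most $Cd/r$. We use this without further comment.

We also use \cite[Theorem 3.1]{FJM}: for a square $Q$ and $v\in H^1(Q;\R^2)$ there is a rotation $R$ with $\|\nabla v-R\|_{L^2(Q)}\le C\|\dist(\nabla v,\SO(2))\|_{L^2(Q)}$.

\subsection{Discretization}

\begin{lemma}\label{lem:rough}
For each open axis-parallel square $Q\subset\R\times(0,h)$ of side $r$ there is a rotation $R_Q$ with
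\[
\int_Q|\nabla u-R_Q|^2\le C\int_Qf^2+Cr\calH^1(J_u\cap Q).
\]
Let $a_Q$ be the rigid motion with rotation $R_Q$ and the same mean over $Q$ as $u$. If $\calH^1(J_u\cap Q)\le r/2$, then $\|u-a_Q\|_{L^2(Q)}\le Cr\|\nabla u-R_Q\|_{L^2(Q)}$.
\end{lemma}

\begin{proof}
Let $Q=(0,1)^2$ and $\Theta:=\int_Qf^2+\calH^1(J_u\cap Q)$. If $\Theta\ge\frac12$, any rotation will do. Otherwise let $Z$ be the set of $x\in[0,1]$ with $u(x,\cdot)\in H^1(0,1)$ and $\|\partial_yu(x,\cdot)\|_{L^2}\le2$. The cracks are horizontal, so $x\mapsto u(x,\cdot)$ belongs to $H^1((0,1);L^2)$ and $Z$ is closed. By slicing, $|[0,1]\setminus Z|\le\Theta$.

Let $v:=u$ for $x\in Z$, and extend $v$ affinely in $x$ across the inner gaps of $Z$ and constantly in $x$ across the two outer ones. Then $v\in H^1(Q)$, and $|\nabla u|^2+|\nabla v|^2$ has integral at most $C\Theta$ over $\{x\notin Z\}$. Applying \cite{FJM} to $v$ gives the first claim. For the second, join two points of $Q$ by two horizontal segments and an uncracked vertical one, and average over the latter.
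\end{proof}

Let $\mu_0:=f^2\,dz+\calH^1|_{J_u}$. If $h<\bar t$, then $h<2$, and Lemma \ref{lem:rough} gives $h^2|R_Q-R_{Q'}|^2\lesssim\mu_0(Q\cup Q')$ for half-overlapping squares of side $h$. Summing along the plate with the Cauchy--Schwarz inequality yields $\energy[u]\gtrsim\alpha^2h^3/L$. So we may assume $h\ge\bar t$.

Let $\bar h:=\bar t\lfloor h/\bar t\rfloor\ge h/2$, and divide $\R\times(0,\bar h)$ into rows of square cells of side $\bar t$. For a map which is continuous in each row and bilinear in each cell, with traces $u^\pm$ on the interfaces, put
\begin{equation}\label{eq:mu}
\nu:=(1+|\partial_xu^+|+|\partial_xu^-|)\,\calH^1|_{J_u},\qquad\mu:=f^2\,dz+\nu .
\end{equation}

\begin{lemma}\label{lem:discrete}
There is such a map $\bar u$, equal to $u$ for $|x|\ge L/2+3\bar t$, whose measure $\mu$ has total mass at most $C\energy[u]$.
\end{lemma}

\begin{proof}
Either the rows contain no cracks or $\bar t<2$. Hence $\int_Q|\nabla u-R_Q|^2\lesssim\mu_0(Q)$ for all squares of side $\bar t$ in a row. We claim that
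\begin{equation}\label{eq:neigh}
|a_Q-a_{Q'}|^2\lesssim\mu_0(Q\cup Q')\quad\text{on }Q\cup Q'
\end{equation}
for horizontally adjacent cells. For the rotations this follows by comparison with the intermediate square, and for the means by integrating $\partial_xu$.

Call a pair of vertically adjacent cells \emph{broken} if the open rectangle they form contains cracks of length more than $\bar t/2$. For an unbroken pair at least half of the vertical lines are uncracked. The one-dimensional trace inequality on these lines and Lemma \ref{lem:rough} again give \eqref{eq:neigh}.

At a vertex $z$ of a row set $\bar u(z):=a_Q(z)$, where $Q$ is the cell of that row to the right of $z$. We make one exception: if $z$ is a lower vertex of $Q$, and $Q$ forms an unbroken pair with the cell $Q'$ below it, we use $a_{Q'}(z)$. Interpolate bilinearly. By \eqref{eq:neigh}, $\bar t^{\,2}|\nabla\bar u-R_Q|^2\lesssim\mu_0(3Q)$ on each cell $Q$, which bounds the elastic energy. Each broken pair $(Q,Q')$ causes jumps on at most two edges. As $\bar t\ge1$, they contribute at most $C(\bar t+\mu_0(7Q)^{1/2})\lesssim\mu_0(7Q)$ to $\nu$.
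\end{proof}

Replacing $(t,h)$ by $(\bar t,\bar h)$, with $\lambda$ unchanged, does not decrease \eqref{eq:normal} by more than a constant factor. From now on we write $u,t,h$ for $\bar u,\bar t,\bar h$. Thus $\lambda^4\le t\le2\lambda^4$, and we have to bound the mass of $\mu$ from below.

\subsection{Rigidity in the presence of few cracks}

The error $r\calH^1(J_u)$ in Lemma \ref{lem:rough} is too large for $r\gg1$. We now remove it.

\begin{proposition}\label{prop:rigid}
There are $\eta\in(0,\frac1{10}]$ and $C$ such that for each open disc $B\subset\R\times(0,h)$ with $\nu(B)\le\eta\operatorname{diam}B$ there is a rigid motion $a_B$ with $|u-a_B|\le C\|f\|_{L^2(B)}$ on $99\%$ of the concentric disc $\frac14B$.
\end{proposition}

\begin{lemma}\label{lem:improve}
For each $\vartheta\in(0,1)$ there are $\eta_\vartheta,C_\vartheta>0$ such that the following holds. Let $B$ have radius $r$, with $4B\subset\R\times(0,h)$ and $\nu(4B)\le\eta_\vartheta r$. Suppose that $|u-a|\le d$ on $99\%$ of $2B$ for a rigid motion $a$ and some $d>0$. Then there is a rigid motion $a'$ with
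\[
|u-a'|\le\vartheta d+C_\vartheta\|f\|_{L^2(4B)}
\]
on all but a fraction $\vartheta$ of $B$.
\end{lemma}

\begin{proof}
Scale to $r=1$ and write $\eta=\eta_\vartheta$, $\varphi=\|f\|_{L^2(4B)}$. Lemma \ref{lem:rough} gives a rigid motion $a_0$ with $\|u-a_0\|_{L^2(2B)}+\|\nabla u-\nabla a_0\|_{L^2(2B)}\le C(\varphi+\eta^{1/2})$. If $d+\varphi\ge\eta^{1/4}$, then $a'=a_0$ works for small $\eta$, by Chebyshev's inequality. Otherwise $a$ is $C\eta^{1/4}$-close to $a_0$. We may assume that $a$ is the identity, and then $w(z):=u(z)-z$ satisfies $\|\nabla w\|_{L^2(2B)}\le C\eta^{1/4}$.

For unit vectors $\xi$ we have
\begin{equation}\label{eq:strain}
-C(f+|\nabla w|^2)\le\xi\cdot\nabla w\,\xi\le f .
\end{equation}
For a pair of points $(p,q)$ we write $\xi=(q-p)/|q-p|$. For $F\ge0$, and likewise with $2B$ in place of $B$,
\begin{equation}\label{eq:intgeo}
\int_B\int_B\int_{[p,q]}F(z,\xi)\,d\calH^1(z)\,dp\,dq\le C\int_B\int_{S^1}F(z,\xi)\,d\xi\,dz .
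\end{equation}

\emph{Step 1. Longitudinal displacements.} Fix a small $\kappa>0$. Call $(p,q)\in(2B)^2$ clean if $[p,q]$ misses $\overline{J_u}$ and $\int_{[p,q]}f\le C_\kappa\varphi$. The pairs whose segment meets $\overline{J_u}$ have measure at most $C\eta$. For large $C_\kappa$ and small $\eta$, all pairs outside a set of measure $\kappa$ are thus clean.

For $q\in B$, the points $p$ with $|p-q|<1$ and $\xi\cdot w(q)\ge|w(q)|/2$ fill at least $\frac1{12}$ of $2B$. Unless $q$ lies in a set of measure $C\kappa$, one of them has $|w(p)|\le d$ and forms a clean pair with $q$. The upper bound in \eqref{eq:strain} then gives $|w(q)|\le2d+2C_\kappa\varphi$. Let $\mathcal P\subset B^2$ be the set of clean pairs both of whose points satisfy this bound. Then $|B^2\setminus\mathcal P|\le C\kappa$. Integrating the upper bound in \eqref{eq:strain} from either end gives
\[
|\xi\cdot w|\le D:=2d+3C_\kappa\varphi\quad\text{on }[p,q],\qquad(p,q)\in\mathcal P .
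\]

\emph{Step 2. A null Lagrangian.} Let $\Psi(v):=Dv/\sqrt{D^2+|v|^2}$ and $g:=\operatorname{div}\Psi$. Then $|\Psi|\le D$ and $D/\sqrt{D^2+|v|^2}\le g(v)\le2$. In each row,
\[
g(w)\det\nabla w=\partial_x\big(\Psi(w)\wedge\partial_yw\big)-\partial_y\big(\Psi(w)\wedge\partial_xw\big).
\]
Test this with a cutoff between $B$ and $2B$. The interface terms cancel outside $J_u$, and on $J_u$ they are bounded by $CD\nu(2B)$. Since $\nabla w$ is within distance $f$ of the conformal matrices, $|\nabla w|^2\le2\det\nabla w+2f^2$. Therefore
\[
\int_Bg(w)|\nabla w|^2\le CD\eta^{1/4}+4\varphi^2 .
\]
The set of $\xi\in S^1$ with $|\xi\cdot v|\le D$ has measure at most $Cg(v)$. We apply \eqref{eq:intgeo} to $F=f+|\nabla w|^2\mathbf 1_{\{|\xi\cdot w|\le D\}}$ and use \eqref{eq:strain}. After removing a further set of measure $\kappa$ from $\mathcal P$, we obtain
\[
|\xi\cdot(w(q)-w(p))|\le d':=C'_\kappa(\eta^{1/4}d+\varphi)\qquad\text{for }(p,q)\in\mathcal P .
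\]

\emph{Step 3. The new rigid motion.} By Fubini's theorem there is $(p_1,p_2)\in\mathcal P$ with $|p_1-p_2|\ge\frac12$ such that $(p_1,q),(p_2,q)\in\mathcal P$ for all $q\in B$ outside a set of measure $C\kappa$. Let $\omega:=\operatorname{Im}\frac{w(p_2)-w(p_1)}{p_2-p_1}$, so that $|\omega|\le4D$. The map $w(z)-w(p_1)-\ii\omega(z-p_1)$ vanishes at $p_1$ and has modulus at most $d'$ at $p_2$. At such a point $q$, its components along $q-p_1$ and $q-p_2$ are therefore at most $2d'$ in modulus. If in addition $q$ has distance at least $\kappa$ from the line through $p_1$ and $p_2$, then $a'(z):=u(p_1)+\ee^{\ii\omega}(z-p_1)$ satisfies
\[
|u(q)-a'(q)|\le Cd'/\kappa+CD^2\le C''_\kappa(\eta^{1/4}d+\varphi).
\]
It remains to choose first $\kappa$ and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $B$ be the unit disc. By the weak type inequality for the maximal function on the line, there is $\rho\in(\frac12,1)$ with $\nu(\{\rho-\tau<|z|<\rho\})\le C\eta\tau$ for all $\tau>0$. For $|z|<\rho$ let $B_z$ be the disc with centre $z$ and radius $r_z:=(\rho-|z|)/10$. Then $\nu(4B_z)\le C\eta r_z$.

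Let $M$ be the infimum of all $d$ such that on each $B_z$ the map $u$ is within $d$ of some rigid motion outside a fraction $\vartheta$. It is finite because $u$ is bounded on $B$. Each of the discs $2B_z$ and $\frac14B$ is covered by a bounded number of discs $B_{z'}$ of comparable size, linked by overlaps of at least half their area. If $\vartheta$ is small and $d>M$, then on $99\%$ of each of these discs $u$ is within $C_1d$ of a single rigid motion, with $C_1$ independent of $\vartheta$. For small $\eta$, Lemma \ref{lem:improve} now gives $M\le\vartheta C_1M+C_\vartheta\|f\|_{L^2(B)}$. We choose $\vartheta\le1/(2C_1)$, and the assertion on $\frac14B$ follows.
\end{proof}

\subsection{Blocks and hinges}

A \emph{stack} is an open interval $S\subset(0,h)$ with endpoints in $t\Z$. Its length is always denoted by the corresponding lower case letter. Put $\mu_S(I):=\mu(I\times S)$. For $s>t$, let $O_S$ be the union of all open intervals $I$ with
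\begin{equation}\label{eq:bad}
|I|\le s\quad\text{and}\quad\mu_S(I)>\eta|I| .
\end{equation}
For $s=t$ let $O_S:=\emptyset$. Note that $S'\subset S$ implies $O_{S'}\subset O_S$. Any finite family of intervals has a subfamily with the same union and overlap at most two. Hence
\begin{equation}\label{eq:cover}
|U|\le\tfrac2\eta\,\mu_S(U)\quad\text{for every union $U$ of intervals satisfying \eqref{eq:bad}.}
\end{equation}

For $x\notin O_S$, Proposition \ref{prop:rigid} applies to every disc in $\R\times S$ centred on $\{x\}\times S$. Let $a_{S,x}$ be the rigid motion of the largest one. Suppose that either $a'=a_{S,x'}$ with $x'\notin O_S$ and $|x-x'|\le s/20$, or $a'=a_{S',x}$ with $S'\subset S$ and $s'\ge s/3$. Comparing along a bounded chain of overlapping discs gives
\begin{equation}\label{eq:step}
|a_{S,x}-a'|\le C\mu_S\big((x-s,x+s)\big)^{1/2}\quad\text{on }(x-s,x+s)\times S .
\end{equation}
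If $s>t$, the right side is at most $C\sqrt s$.

A \emph{block} is a pair $(S,K)$ with $s>t$, $K=(x_-,x_+)$, $x_\pm\notin O_S$ and $|K|>s/20$. We write $a_\pm:=a_{S,x_\pm}$, denote their rotations by $R_\pm$, and set $b:=|R_+-R_-|$. If $b>0$, the \emph{pivot} $P=x_P+\ii y_P$ is defined by
\[
a_+(z)-a_-(z)=(R_+-R_-)(z-P).
\]
Statements involving $P$ refer to this case. A \emph{hinge} is a block $H=(S,K)$ for which $K$ is a component of $O_S$. We define its jump, its mismatch and its energy by
\[
[R]_H:=R_+-R_-,\qquad\Delta(H):=sb,\qquad e(H):=\mu_S(K)/s .
\]

Given a block, split $S$ into two stacks whose numbers of layers differ by at most one, and repeat. Each $y\in S\setminus t\Z$ then lies in a sequence of stacks $S=S_0\supset\dots\supset S_n$ with $s_n=t$ and $s_j/s_{j-1}\in[\frac13,\frac23]$. We call $y$ \emph{$e$-regular} if
\[
|K|\le2es/\eta\qquad\text{and}\qquad\mu_{S_j}(K)\le es_j\quad\text{for all }j .
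\]
This forces $e\ge\eta/40$. For a hinge, the first condition follows from the second by \eqref{eq:cover}. The maximal stacks $S'$ of the subdivision with $\mu_{S'}(K)/s'>2\mu_S(K)/s$ have total length less than $s/2$. Hence
\begin{equation}\label{eq:select}
\text{every hinge with $b>0$ has a $2e(H)$-regular $y$ with }|y-y_P|\ge s/4 .
\end{equation}

Given $y$, put $U_{-1}:=K$. Let $\calK_j$ be the set of hinges $(S_j,K')$ with $K'\subset U_{j-1}$, let $U_j$ be the union of their intervals, and let $X_j:=U_{j-1}\setminus U_j$. Then $U_n=\emptyset$, so $X_0,\dots,X_n$ partition $K$. One may think of $X_j$ as the set where the fibre at height $y$ belongs to a rigid piece of thickness $s_j$. If the block is a hinge, then $X_0=\emptyset$.

\begin{lemma}\label{lem:walk}
For each block and each $y$ there is a step function $R:K\to S^1$ with the following properties. If $y$ is $e$-regular, then $|U_{j-1}|\lesssim es_j$ for $0\le j\le n$, and
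\begin{gather}
b+|R-R_\pm|\lesssim\min\{1,e/\sqrt t\},\label{eq:turn}\\
\Big|R(x)-R_--\sum_{H\in\calK_j\text{ left of }x}[R]_H\Big|\lesssim\frac e{\sqrt{s_j}}\qquad\text{for a.e. }x\in K\setminus U_j,\label{eq:jumps}
\end{gather}
with the symmetric estimate for $R_+-R(x)$. Moreover,
\begin{align}
b|x-x_P|&\le\int_{x_-}^x|R-R_-|+\int_x^{x_+}|R-R_+|+Ce\sqrt s\qquad\text{for }x\in K,\label{eq:trans}\\
b|y-y_P|&\le\mathcal I+Ce\sqrt s,\qquad\text{where }\ \mathcal I:=\int_K|R-R_-|\,|R-R_+| .\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
The bound on $|U_{j-1}|$ follows from \eqref{eq:cover} and the definition of regularity. It implies $\#\calK_j\lesssim e$.

We walk from $x_-$ to $x_+$ through nodes $(j,x)$ with $x\notin O_{S_j}$, each carrying the rigid motion $a_{S_j,x}$. We start at level $0$. When at level $j$ we reach the left end of a hinge in $\calK_j$, we descend to level $j+1$, and at its right end we return to level $j$. Otherwise we move to the farthest point outside $O_{S_j}$ within distance $s_j/20$, without passing the next place where the level changes. This is possible because the components of $O_{S_j}$ to be crossed have length at most $s_j/20$. Two successive horizontal steps cover more than $s_j/20$, and so does each hinge of level $j$ or $j-1$. Thus each interval of length $s_j$ contains $O(1)$ nodes of level $j$, and there are $O(e)$ such nodes in all.

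Sum the right side of \eqref{eq:step} over the steps within level $j$ or between levels $j$ and $j+1$. For $j<n$ the result is at most $Ce\sqrt{s_j}$. For $j=n$ the same bound follows from the Cauchy--Schwarz inequality, since $\mu_{S_n}((x_--t,x_++t))\le(e+2\eta)t$. The corresponding changes of rotation add up to at most $Ce/\sqrt{s_j}$.

Let $R(x)$ be the rotation at the last node with abscissa at most $x$. Summing over all levels gives \eqref{eq:turn}. Summing over the levels up to $j$, and jumping across the hinges of $\calK_j$, gives \eqref{eq:jumps}. Telescoping the rigid motions along the line at height $y$ gives $a_+(x_++\ii y)-a_-(x_-+\ii y)=\int_KR+O(e\sqrt s)$, that is,
\[
(R_+-R_-)(x+\ii y-P)=\int_{x_-}^x(R-R_-)+\int_x^{x_+}(R-R_+)+O(e\sqrt s).
\]
This proves \eqref{eq:trans}. After a rotation of the target we have $R_\pm=\ee^{\pm\ii\phi}$. For $R=\ee^{\ii\psi}$ one has $|\cos\psi-\cos\phi|=\frac12|R-R_-|\,|R-R_+|$, so taking real parts proves \eqref{eq:key}.
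\end{proof}

\begin{lemma}\label{lem:weak}
There are $C_*\ge1$ and $c_1\in(0,1/C_*]$ such that every hinge with $e(H)\le c_1\lambda$ satisfies $\Delta(H)\le C_*e(H)\sqrt s$. We call such hinges \emph{weak}.
\end{lemma}

\begin{proof}
We use induction on $s$. Assume $b>0$, let $e:=e(H)$, and choose $y$ by \eqref{eq:select}. Let $x\in X_j$, so that $j\ge1$. On one side of $x$ the hinges of $\calK_j$ have total energy at most $e$. They are weak and thinner than $H$, so \eqref{eq:jumps} gives $\min_\pm|R(x)-R_\pm|\le CC_*e/\sqrt{s_j}$. The other factor in $\mathcal I$ exceeds this by at most $b$. Using $e^2\le c_1^2\sqrt t$ and $n\lesssim\sqrt{s/t}$, we get from \eqref{eq:key}
\[
\Delta(H)\lesssim e\sqrt s+C_*be^2\sqrt s+C_*^2e^3n\lesssim e\sqrt s+C_*c_1^2\Delta(H)+C_*^2c_1^2e\sqrt s,
\]
with implied constants independent of $C_*$ and $c_1$. Choose $C_*$ large and then $c_1$ small.
\end{proof}

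\subsection{Every hinge splits in two}

We come to the main induction. It runs over an unbounded number of generations, so we cannot afford to lose a constant factor in each. Fix $\epsilon:=\frac1{100}$ and $\theta:=(2^\epsilon-1)/2$. We shall choose a large constant $A\ge2$, then a large $k_0$, and set $c_0:=2^{-k_0-1}c_1$. Until the end of the proof of Proposition \ref{prop:main}, the constants $c,C$ and those implied by $\lesssim$ do not depend on $A,k_0,c_0$.

A continuous analogue of $D_k$ is the increasing function
\[
G(k):=\lambda^3\exp\int_0^kq(r)\,dr,\qquad q(r):=\ln\frac{Am_r}{1+r}.
\]
For $k\ge k_0$ and $|\rho|\le6$ we have
\begin{equation}\label{eq:G}
G(k+\rho)=m_k^{\rho+o(1)}G(k),\qquad\frac{G(k)}{G(k-1)}\ge\frac{Am_k}{8k},\qquad2^{k^2/3}\le\frac{G(k)}{\lambda^3}\le2^{2k^2}.
\end{equation}
Here $o(1)$ tends to zero as $k\to\infty$, uniformly in $\lambda$.

A hinge $H=(S,K)$ has \emph{order} $k\ge0$ if $\Delta(H)=G(k)$. It is \emph{sharp} if in addition $G(k)\ge4^k\lambda\sqrt s$. Its \emph{window} and its weighted energy are
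\[
V(H):=\{x\in K:\ b|x-x_P|\le m_k^{1/2}s\},\qquad\hat\mu(H):=(1-\theta)\mu_S(K)+\theta\mu_S(V(H)).
\]
The window records that part of the energy lies close to the pivot. This will allow us to count the energy of the lever arms separately from that of the smaller hinges.

\begin{proposition}\label{prop:main}
Every sharp hinge of order $k$ satisfies $\hat\mu(H)\ge c_0E_ks$. In particular, $e(H)\ge c_0E_k$.
\end{proposition}

For given $k\ge k_0$ we abbreviate
\[
m:=m_k,\qquad T:=T_k,\qquad F:=c_0E_k,\qquad\sigma:=G(k-1)/T .
\]
For a block and a height $y$, we call $j$ a \emph{double level} if $X_j\ne\emptyset$, $m^{-\epsilon}\sigma\le s_j\le m^{7\epsilon}\sigma$, and $\calK_j$ contains two sharp hinges $H_j^\pm$ of order at least $k-1-\epsilon$. We then let $Z_j$ be the convex hull of their intervals and put $\ell_j:=|X_j\cap Z_j|$.

\begin{lemma}\label{lem:double}
Let $k\ge k_0$, let $(S,K)$ be a block with $\lambda\sqrt s\le G(k)$, and let $y$ be $2^\epsilon F$-regular. Suppose that Proposition \ref{prop:main} holds for all hinges contained in the block and different from it. Then at each double level the pair $H_j^\pm$ is unique, its orders are at most $k-1+3\epsilon$, and
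\begin{equation}\label{eq:local}
b|x-x_P|\lesssim m^{1+10\epsilon}\sigma+s/m+E_k\sqrt s\qquad\text{for }x\in Z_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:double}
\mathcal I\le m^{-\epsilon/2}G(k)+C\sum_{j\text{ double}}\ell_j\min\Big\{T^2,\frac{\Delta(H_j^-)\Delta(H_j^+)}{s_j^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We consider only levels with $X_j\ne\emptyset$, so the hypothesis applies to all hinges that occur. We have $|X_j|\lesssim E_ks_j$, $|R-R_\pm|\lesssim T$ and, by \eqref{eq:G}, $n\lesssim k^2$.

\emph{Step 1. The hinges that matter.} Call a hinge \emph{main} if it is sharp and has order at least $k-6$. A main hinge of order $k'$ has energy at least $2^{k'-k}F$. So $\calK_j$ contains at most $64$ main hinges, all of order at most $k+\epsilon$.

The weak hinges in $\calK_j$ have total mismatch at most $CE_k\sqrt{s_j}$, and at most $C2^k$ hinges are not weak. A hinge of order $k'$ which is not sharp satisfies $G(k')<4^{k'}\lambda\sqrt{s_j}\le4^{k'}G(k)$. Since $G(k')/G(k)\ge(2^k/(1+k))^{k'-k}$ for $k'\ge k$, this forces $k'\le k+3$. Hence the hinges which are not main have total mismatch at most $C2^k(G(k-6)+4^k\lambda\sqrt{s_j})$. By \eqref{eq:jumps}, for a.e.\ $x\in K\setminus U_j$,
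\begin{equation}\label{eq:mainjumps}
\Big|R(x)-R_--\sum_{H\in\calK_j\text{ main, left of }x}[R]_H\Big|\lesssim\frac{G(k-4)}{s_j}+\frac{8^k\lambda}{\sqrt{s_j}},
\end{equation}
and symmetrically on the right. If $s_j\le m^4\sigma$ the last term can be dropped, because then $8^k\lambda\sqrt{s_j}\le8^km^2\sqrt{\lambda^3G(k)}\le G(k-4)$.

Call a main hinge \emph{large} if its order is at least $k-1-\epsilon$. Suppose that $\calK_j$ contains two large hinges. Since $2^\epsilon-2^{-\epsilon}<\frac1{64}$, it contains no other main hinge. Since $2^\epsilon-2^{-1-\epsilon}\le2^{-1+3\epsilon}$, both have order at most $k-1+3\epsilon$.

\emph{Step 2. Proof of \eqref{eq:double}.} We list four contributions to $\mathcal I$, up to constant factors.
\begin{itemize}
\item[-] The levels with $s_j<m^{-\epsilon}\sigma$ give at most $E_kT^2m^{-\epsilon}\sigma$.
\item[-] The levels with $s_j>m^4\sigma$ give at most $E_kG(k+\epsilon)^2/(m^4\sigma)+k^2128^k\lambda^3$, by \eqref{eq:mainjumps}.
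\item[-] At the other levels, a point with no large hinge on one side has one factor bounded by $CG(k-1-\epsilon)/s_j$. These points give at most $k^2E_kTG(k-1-\epsilon)$.
\item[-] The points between two large hinges at levels with $m^{7\epsilon}\sigma<s_j\le m^4\sigma$ give at most $E_kG(k-1+3\epsilon)^2/(m^{7\epsilon}\sigma)$.
\end{itemize}
By \eqref{eq:G} and $E_kT=m$, each is at most $m^{-\epsilon+o(1)}G(k)$. What remains are the sets $X_j\cap Z_j$ at double levels. There \eqref{eq:mainjumps} gives
\begin{equation}\label{eq:between}
|R-R_\pm|\asymp\Delta(H_j^\pm)/s_j\qquad\text{a.e. on }Z_j\setminus U_j,
\end{equation}
and \eqref{eq:double} follows.

\emph{Step 3. Proof of \eqref{eq:local}.} Let $x\in Z_j\setminus U_j$, so that $x\in X_i$ for some $i\le j$. On one side of $x$ the hinges of $\calK_i$ have total energy at most $2^{\epsilon-1}F$. Thus \eqref{eq:mainjumps} at level $i$ gives
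\[
\min_\pm|R(x)-R_\pm|\lesssim G(k-1+\epsilon)/s_i+G(k-4)/s_j .
\]
Comparison with \eqref{eq:between} shows that $s_i\le m^{3\epsilon}s_j$ for a.e.\ such $x$. Hence $|Z_j\cup U_j|\lesssim E_km^{10\epsilon}\sigma$, and on this set we use $|R-R_\pm|\lesssim T$. Outside it, $R$ differs from $R_-$ on the left of $Z_j$, and from $R_+$ on the right, by at most $CG(k-4)/s_j\le Tm^{-2}$. Since $|K|\lesssim E_ks$, \eqref{eq:trans} gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:weak}, a sharp hinge has $e(H)\ge c_1\lambda$. This settles the case $k\le k_0$. Let $k>k_0$, and assume by induction that the claim holds for all thinner hinges. We call $y$ regular if it is $2^\epsilon F$-regular. If there is such a $y$, then $G(k)=bs\lesssim Ts$ by \eqref{eq:turn}. Together with sharpness this gives
\begin{equation}\label{eq:small}
\sigma\le m^{-1+o(1)}s,\qquad E_k\sqrt s\le2^{-k}G(k)\le s .
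\end{equation}

\emph{Step 1. A good level for each regular fibre.} Let $\xi(y):=\min\{1,|y-y_P|/s\}$, and let $y$ be regular with $\xi=\xi(y)\ge k^{-2}$. For a double level define
\[
r_j:=\frac{s_j}\sigma,\qquad w_j:=\min\{r_j,r_j^{-1}\}^{1/4},\qquad p_j:=\frac{k\ell_j}{E_ks_j},\qquad g_j:=\frac{\Delta(H_j^-)\Delta(H_j^+)}{G(k-1)^2}.
\]
We insert \eqref{eq:double} into \eqref{eq:key} and absorb the two error terms into the left side, which is at least $\xi G(k)$. The second estimate in \eqref{eq:G} then yields
\[
A\xi\lesssim\sum_{j\text{ double}}p_j\min\{r_j,g_j/r_j\}.
\]
As $\sum_jw_j^2\le C$, some double level satisfies $c_2A\xi w^2\le p\min\{r,g/r\}$ with a universal $c_2>0$. We fix this level and omit its index.

Put $z:=c_2A\xi/(pw)$. If $r\ge1$, then $g\ge z/w\ge z$. If $r<1$, then $w\ge z$ and $g\ge zw^7\ge z^8$. Assuming $c_2A\ge1$, in both cases
\begin{equation}\label{eq:lng}
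\ln g\ge\ln(c_2A)-8\ln(1/\xi)-8\ln(1+pw).
\end{equation}
For $\rho\ge k-2$, the number $2^\rho$ is a convex function of $\ln G(\rho)$. Indeed, its derivative $2^\rho\ln2/q(\rho)$ is increasing, because $q\ge2$ and $q'\le\ln4$. Using the induction hypothesis and the tangent at $\rho=k-1$, we find
\begin{equation}\label{eq:pair}
\hat\mu(H^-)+\hat\mu(H^+)\ge Fs_j(1+\chi\ln g),\qquad\chi:=\frac{\ln2}{2q(k-1)}\in\Big[\frac1{5k},\frac1k\Big].
\end{equation}

\emph{Step 2. A disjoint family of stacks.} To each $y$ which is not regular we assign a stack $S_j\ni y$ with $\mu_{S_j}(K)>2^\epsilon Fs_j$, and call it of type I. To each $y$ as in Step 1 we assign the stack $S_j$ chosen there, and call it of type II. We keep only the maximal stacks. They are disjoint and have total length at least $(1-2k^{-2})s$. For each kept stack $S'$ of type II we fix one $y$ that produced it, and use the associated quantities $H^\pm,Z,\ell,p,w,g,\xi$.

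Let $\Omega$ be the set obtained from $V(H)\times S$ by removing all the rectangles $V(H^\pm)\times S'$. By \eqref{eq:local} and \eqref{eq:small}, $b|x-x_P|\le m^{11\epsilon}s$ on $Z$. Since $bs'\le2s$, all points of $K$ within distance $3s'$ of $Z$ lie in $V(H)$. In particular $V(H^\pm)\subset V(H)$, and so
\begin{equation}\label{eq:sum}
\hat\mu(H)\ge\sum_{\rm I}(1-\theta)\mu_{S'}(K)+\sum_{\rm II}\big(\hat\mu(H^-)+\hat\mu(H^+)\big)+\theta\mu(\Omega).
\end{equation}

\emph{Step 3. The lever arms are paid for in $\Omega$.} Let $S'=S_j$ be of type II and let $S'':=S_{j-1}$ be its parent. Every kept stack meeting $S''$ is contained in it. At most $3s'/(m^{-\epsilon}\sigma)$ of these are of type II. Each of their windows, enlarged by $3s'$ on both sides, has length at most
\[
\frac{2m^{1/2}(m^{7\epsilon}\sigma)^2}{G(k-1-\epsilon)}+6m^{7\epsilon}\sigma\le m^{-1/2+15\epsilon+o(1)}E_k\sigma,
\]
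where we used $1\le1/T=E_k/m$. Together, the enlarged windows therefore have measure at most $E_ks'/k$.

Any other point of $X_j\cap Z\subset O_{S''}$ lies in an interval $I$ satisfying \eqref{eq:bad} for $S''$. We have $I\subset K$ and $|I|\le3s'$, hence $I\times S''\subset\Omega$. By \eqref{eq:cover},
\[
\ell\le E_ks'/k+C\mu\big(\Omega\cap(\R\times S'')\big).
\]
The parents containing a given height have geometrically decreasing lengths, and each has two children. The corresponding weights $w$ thus have bounded sum. It follows that
\begin{equation}\label{eq:arms}
\sum_{\rm II}\frac{s'}s\,pw\le1+C\omega,\qquad\omega:=\frac{k\,\mu(\Omega)}{E_ks}.
\end{equation}

\emph{Step 4. Conclusion.} A stack of type I contributes at least $(1-\theta)(1+2\theta)Fs'$ to \eqref{eq:sum}. For large $k_0$ this exceeds $(1+\chi\ln(c_2A))Fs'$. A stack of type II has $s'\le k^{-2}s$ by \eqref{eq:small}, so $\xi(y')\le2\xi$ for all $y'\in S'$. Hence
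\[
\sum_{\rm II}s'\ln(1/\xi)\le\int_S\ln\big(2/\xi(y')\big)\,dy'\le Cs .
\]
We combine \eqref{eq:lng}--\eqref{eq:arms} with Jensen's inequality and $E_k\ge F$, and obtain
\begin{align*}
\frac{\hat\mu(H)}{Fs}&\ge(1-2k^{-2})\big(1+\chi\ln(c_2A)\big)-C\chi-8\chi\ln(2+C\omega)+\frac{\theta\omega}k\\
&\ge1+\chi\Big[\tfrac12\ln(c_2A)-C-8\ln(2+C\omega)+\theta\omega\Big].
\end{align*}
The function $\theta\omega-8\ln(2+C\omega)$ is bounded below on $[0,\infty)$. So the bracket is nonnegative if $A$ is a sufficiently large universal constant.
\end{proof}

The constants $A,k_0,c_0$ are now fixed. Define the nondecreasing function $\Gamma$ by $\Gamma(e):=0$ for $e\le c_1\lambda$, and otherwise by $\Gamma(e):=G(k)$, where $c_0E_k=2e$. In the latter case $k\ge k_0$.

\begin{lemma}\label{lem:block}
For every block with $b>0$ and every $e$-regular $y$,
\[
b\lesssim e/\sqrt t\qquad\text{and}\qquad b|y-y_P|\lesssim e\sqrt s+\min\{|K|e^2/t,\ \Gamma(e)\}.
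\]
\end{lemma}

\begin{proof}
By \eqref{eq:turn} and \eqref{eq:key}, only the bound involving $\Gamma$ needs proof. If $e\le c_1\lambda$, all hinges in all $\calK_j$ are weak. Then $|R-R_\pm|\lesssim e/\sqrt{s_j}$ on $X_j$, and $\mathcal I\lesssim e^3(n+1)\lesssim e\sqrt s$.

Let $e>c_1\lambda$. We may assume $b|y-y_P|>\max\{\Gamma(e),e\sqrt s/c_1\}$. Define $k$ by $G(k)=b|y-y_P|$. Then $k\ge k_0$, $F>2e$ and $\lambda\sqrt s\le G(k)$, so Lemma \ref{lem:double} applies. There is no double level, since one would require energy at least $2^{-\epsilon}F>e$. Thus $G(k)\le m^{-\epsilon/2}G(k)+Ce\sqrt s$, and $G(k)\lesssim e\sqrt s$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $S:=(0,h)$, $K:=(-5L,5L)$ and $e:=\mu_S(\R)/h$. For every stack, the rigid motions at $\pm5L$ are those given by the boundary condition. So $b=2\sin\alpha\ge\alpha$, and the pivot does not depend on the stack. We may assume
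\begin{equation}\label{eq:assume}
eL\le c_3\delta^2
\end{equation}
for a small constant $c_3$, and we have to show $e\gtrsim\Phi+\beta\sqrt t+\beta^2t^2/L$. As in \eqref{eq:select}, choose $y$ with $|y-y_P|\ge h/4$ and $\mu_{S_j}(\R)\le2es_j$ for all $j$.

First we perform the walk of Lemma \ref{lem:walk} entirely in the layer $S_n$. It has $O(L/t)$ steps, and by the Cauchy--Schwarz inequality the right sides of \eqref{eq:step} add up to $O(\sqrt{eL})$. The proofs of \eqref{eq:turn} and \eqref{eq:key} give $\alpha\lesssim\sqrt{eL}/t$ and $\delta\lesssim eL^2/t^2+\sqrt{eL}$. By \eqref{eq:assume} we conclude that $h>t$ and
\begin{equation}\label{eq:total}
e\gtrsim\beta^2t^2/L .
\end{equation}

\emph{Case 1: $L<4et$.} Then \eqref{eq:total} gives $\beta^2\lesssim e^2/t$ and $\delta\le\beta^2L\lesssim e^3$. If $\delta\ge\lambda^3$, then $\Phi\lesssim\delta^{1/3}\lesssim e$ and we are done. If $\delta<\lambda^3$, then $e^3\gtrsim(\delta t/L)(\delta t^2/L^2)\ge(\delta^2/L)^3$, contradicting \eqref{eq:assume}.

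In the two remaining cases we prove
\begin{equation}\label{eq:final}
\delta\lesssim\sqrt{eL}+\min\Big\{\frac{he}{\sqrt t},\ \frac{Le^2}t,\ \frac e\lambda\,\Gamma(2e)\Big\}.
\end{equation}

\emph{Case 2: $4et\le L<eh$.} There is $j$ with $L/(4e)<s_j\le L/e$. Then $(S_j,K)$ is a block for which $y$ is $2e$-regular, and $e\sqrt{s_j}\le\sqrt{eL}$. Since $\Gamma(2e)=0$ unless $e\gtrsim\lambda$, Lemma \ref{lem:block} gives \eqref{eq:final}.

\emph{Case 3: $L\ge eh$.} We walk along $K$ at level $0$ and jump across the hinges $H\in\calK_0$. By \eqref{eq:step} and the Cauchy--Schwarz inequality,
\[
\delta\le bh\le C\sqrt{eL}+\sum_{H\in\calK_0}\Delta(H).
\]
We estimate each nonzero $\Delta(H)$ by \eqref{eq:select} and Lemma \ref{lem:block}. Since $\sum_He(H)\le e$, at most $Ce/\lambda$ hinges have $\Gamma(2e(H))>0$. As $e\sqrt h\le\sqrt{eL}$, we again obtain \eqref{eq:final}.

By \eqref{eq:assume}, the term $\sqrt{eL}$ in \eqref{eq:final} can be absorbed. The first two entries of the minimum give $e\gtrsim\beta\sqrt t$. The third shows that $\Gamma(2e)=G(k)$ with $c_0E_k=4e$, and that $\delta\lesssim2^kG(k)\le(2A)^{\lceil k\rceil}D_{\lceil k\rceil}$. By \eqref{eq:shift}, $\delta\le D_{\lceil k\rceil+r}$ for a universal $r$. Hence $\Phi\lesssim E_k\lesssim e$, which together with \eqref{eq:total} completes the proof.
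\end{proof}

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:upper} and \ref{thm:lower} give the complete scaling law for the two-dimensional model of \cite{CDO}, and the proofs explain the form of \eqref{eq:Phi}. The number of hinges along a fibre doubles in each generation, which accounts for the cost $2^k\lambda$. A lever arm in generation $i$ can amplify the mismatch by a factor $m_i$. All $k$ generations of lever arms draw on the same crack energy, which accounts for the factor $1/k!$.

Since $k$ grows very slowly, only a few generations are available for the number of plies in real paperboard. The hierarchy also concerns global minimizers, and need not be reached by a loading process.

We have not determined the minimal energy up to constants under the additional constraint of injectivity. The lower bound applies to that problem. In the setting of \eqref{eq:example}, Theorem \ref{thm:inj} matches it up to the constant in the exponent. The nesting condition of Section \ref{sec:inj} makes the angles grow from one generation to the next, so the optimal constant may well be different there. For plates too short for Theorem \ref{thm:inj} we have no injective construction better than \eqref{eq:CDOup}. It also remains open whether structure in the third direction can lower the energy.

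\begin{thebibliography}{DHPB11}

\bibitem[BP09]{BP09}
L.~A.~A. Beex and R.~H.~J. Peerlings.
An experimental and computational study of laminated paperboard creasing and folding.
{\em Int. J. Solids Struct.}, 46:4192--4207, 2009.

\bibitem[CCF16]{CCF}
A.~Chambolle, S.~Conti, and G.~Francfort.
Korn--Poincar\'e inequalities for functions with a small jump set.
{\em Indiana Univ. Math. J.}, 65:1373--1399, 2016.

\bibitem[CDO23]{CDO}
S.~Conti, P.~Dondl, and J.~Orlik.
Variational modeling of paperboard delamination under bending.
{\em Mathematics in Engineering}, 2023, doi:10.3934/mine.2023039. arXiv:2110.08672.

\bibitem[CFI17]{CFI}
S.~Conti, M.~Focardi, and F.~Iurlano.
Integral representation for functionals defined on $SBD^p$ in dimension two.
{\em Arch. Ration. Mech. Anal.}, 223:1337--1374, 2017.

\bibitem[CGP07]{CGP}
A.~Chambolle, A.~Giacomini, and M.~Ponsiglione.
Piecewise rigidity.
{\em J. Funct. Anal.}, 244:134--153, 2007.

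\bibitem[DHPB11]{DHPB}
T.~Dodwell, G.~Hunt, M.~Peletier, and C.~Budd.
Multilayered folding with voids.
arXiv:1105.4707, 2011.

\bibitem[FJM02]{FJM}
G.~Friesecke, R.~D. James, and S.~M\"uller.
A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity.
{\em Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

\bibitem[FS15]{FS}
M.~Friedrich and B.~Schmidt.
A quantitative geometric rigidity result in SBD.
arXiv:1503.06821, 2015.

\bibitem[Mac26]{Mac26}
L.~Machill.
Sharper energy scaling bounds of the singularly perturbed Tartar square.
arXiv:2611.09500, 2026.

\bibitem[RT22]{RT22}
A.~R\"uland and A.~Tribuzio.
On the energy scaling behaviour of a singularly perturbed Tartar square.
{\em Arch. Ration. Mech. Anal.}, 243:401--431, 2022.

\end{thebibliography}

\end{document}
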